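\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Stability of the Axioms for\\ Constant Function Market Makers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlegel, Kwa\'snicki and Mamageishvili showed that, with $n\geq3$ assets, independence and scale invariance single out the constant elasticity market makers, while independence and translation invariance single out the logarithmic scoring rule market makers. We prove both theorems in a quantitative form. Suppose that the inventories of other assets move an exchange rate by at most a factor $e^{\eps}$, and that scaling (respectively, translating) the inventory moves it by at most a factor $e^{\delta}$. Then a single rule from the corresponding class matches all exchange rates, at all inventories, within a factor $e^{2\eps+\delta}$. For symmetric market makers the exponent becomes $\frac{n-1}{n-2}\eps+\delta$. Both exponents are optimal for every $n$, $\eps$ and $\delta$. The errors need not be small, and neither differentiability nor convexity is assumed. The original theorems follow from the case $\eps=\delta=0$.
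\end{abstract}

\section{Introduction}
Much of the token trading on public blockchains is handled by automated market makers (AMMs). The usual design is a constant function market maker (CFMM): a pool holds several assets and accepts the trades that leave a given function of its holdings unchanged. Prediction markets are run in a similar way. This function fixes every price the pool will quote, so one would like to know which functions are compatible with given design principles.

For three or more assets, \citet{SKM} give two answers. Both rest on \emph{independence}, under which the terms for trading some assets ignore the holdings of the others. Together with scale invariance, it forces a constant inventory elasticity market maker (CEMM), such as the constant product rule (their Theorem~1). Together with translation invariance, it forces the logarithmic scoring rule market maker (LMSR) of \citet{Hanson} or its constant sum limit (their Theorem~3).

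These theorems are silent about a pool that misses an axiom, by however little. Yet the reasons for adopting the axioms are matters of degree. A designer worried about manipulation through a third asset may be content if its effect on a price stays below the trading fee. Could such a tolerance, compounded over many trades, permit prices far from those of every CEMM?

We show that it cannot, and we determine exactly how much room it leaves. Allow independence to fail by a factor $e^\eps$ and scale invariance by a factor $e^\delta$, both measured on marginal exchange rates. Our first main result (Theorem~\ref{thm:scale}) produces one CEMM whose rates are everywhere within a factor $e^K$ of those of the pool, where
$$K=2\eps+\delta\quad\text{in general},\qquad K=\frac{n-1}{n-2}\,\eps+\delta\quad\text{for symmetric pools with $n$ assets}.$$
The general bound does not depend on the number of assets or on how imbalanced the pool is, and it has an equivalent form for trades of any size in any number of assets. Our second main result (Theorem~\ref{thm:translation}) gives the same bounds for the LMSR. None of these bounds can be lowered, for any $n$, $\eps$ or $\delta$ (Theorem~\ref{thm:sharp}). As an application, the constant product rule remains trader optimal up to the factor $e^K$ (Theorem~\ref{thm:product}).

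The proof of the exact theorems starts from an additive representation of the trading function, which need not exist when $\eps>0$. We work instead with chains of small swaps. The exchange rates are at first only upper derivatives, which could be zero or infinite, and the proof shows that they are not. The only outside tools are Lebesgue's density theorem and the fundamental theorem of calculus for Lipschitz functions.

After a discussion of earlier work, Section~\ref{sec:model} sets out the model and the axioms. Section~\ref{sec:main} proves the bounds and Section~\ref{sec:sharp} proves their optimality. Appendix~\ref{app} shows what fails when a hypothesis is removed.

\subsection{Related Work}
The closest work is \citet{SKM}, whose model and terminology we use. Their first theorem has antecedents in utility theory \citep{Burk,Rader}, and the passage from independence to additivity goes back to \citet{Leontief}, \citet{Debreu} and \citet{Gorman}. \citet{BF} develop a different axiom system for AMMs. \citet{FPW} and \citet{Lee} derive the existence of an invariant from axioms on trades. \citet{AD} characterize weighted geometric means without postulating an invariant, using the stronger requirement that each asset can be rescaled separately. All these characterizations assume that their axioms hold exactly.

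The study of approximate functional equations begins with \citet{Hyers}. \citet{Fisher} asks whether approximate aggregation requires Leontief's conditions to hold approximately, which is the direction converse to ours. \citet{CE} show that approximate axioms yield approximate representations for expected utility, homogeneous utility and exponential discounting. They bound differences in utility levels, and their independence axioms concern mixtures rather than separability. \citet{ST} prove a robust characterization of the logit rule from a different axiom, decomposability. We know of no earlier stability theorem for the two characterizations considered here.

Several of our devices are classical. For smooth functions, the identity $p_{A,B}\,p_{B,C}=p_{A,C}$ between exchange rates leads to a Cauchy equation; \citet{Feys} uses such a reduction to aggregate preferences over AMMs. Combined with Hyers' theorem, it would give a smooth version of our bound with larger constants. The contribution here is to dispense with regularity and to find the best constants. We parametrize monotone curves as in \citet{Minty} and use the sumset argument of \citet{Steinhaus}. Our extremal examples are built from rank-dependent sums \citep{Weymark,Quiggin}.

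\section{Model and Axioms}\label{sec:model}
Let $\A$ be a set of $n\geq3$ assets. We write $e_A$ for the unit vectors and $\one$ for their sum. A {\bf trading function} is a function $f:\Omega\to\R$ on the set of inventories $\Omega=\R^{\A}_{++}$ that is strictly increasing in each variable and {\bf continuous}, meaning that the sets $\{f\geq f(I)\}$ and $\{f\leq f(I)\}$ are closed in $\Omega$. Since we will take logarithms, we also allow $\Omega=\R^{\A}$ where this is indicated. Continuity gives an intermediate value property: a path that meets both of these sets meets the {\bf liquidity surface} $\{f=f(I)\}$. Two trading functions are {\bf equivalent} if they have the same liquidity surfaces.

Our benchmark rules have the form
\begin{equation}\label{eq:g}
g(I)=\phi^{-1}\Big(\sum_{A\in\A}\alpha_A\phi(I_A)\Big),\qquad \alpha_A>0,\quad\sum_{A\in\A}\alpha_A=1,
\end{equation}
where $\phi$ has a continuous positive derivative.
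\begin{itemize}
\item A {\bf CEMM} with parameter $\gamma\in\R$ has $\phi'(t)=t^{\gamma-1}$. Thus $g(I)=(\sum_A\alpha_AI_A^\gamma)^{1/\gamma}$ for $\gamma\neq0$ and $g(I)=\prod_AI_A^{\alpha_A}$ for $\gamma=0$. The {\bf constant product rule} has $\gamma=0$ and equal weights.
\item An {\bf LMSR} with parameter $b\neq0$ has $\phi'(t)=e^{-t/b}$. Thus $g(I)=-b\log\sum_A\alpha_Ae^{-I_A/b}$. We include the {\bf constant sum rule} $\sum_A\alpha_AI_A$ as the case $b=\infty$.
\end{itemize}

Let $A\neq B$. For small $h>0$ there is a unique $y=y_{A,B}(I,h)>0$ with $f(I+he_A-ye_B)=f(I)$, and $y\to0$ as $h\to0$. Indeed, for each small $k>0$ we have $f(I+he_A-ke_B)<f(I)<f(I+he_A)$ once $h$ is small enough. We define the {\bf exchange rate}
$$p^f_{A,B}(I)=\limsup_{h\to0^+}\frac{y_{A,B}(I,h)}{h}\in[0,\infty].$$
For smooth $f$ with positive partial derivatives this is $\partial_Af/\partial_Bf$. The {\bf distance} from $f$ to a rule of the form~\eqref{eq:g} is
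$$d(f,g)=\sup_{I\in\Omega,\ A\neq B}\big|\log p^f_{A,B}(I)-\log p^g_{A,B}(I)\big|\in[0,\infty].$$

The following axioms have real parameters $\eps,\delta\geq0$ and are imposed for all $A\neq B$ and all $I,J\in\Omega$.\medskip

\noindent{\bf $\eps$-Independence}: If $I_A=J_A$ and $I_B=J_B$, then $p^f_{A,B}(I)\leq e^\eps p^f_{A,B}(J)$.\medskip

\noindent{\bf $\delta$-Scale invariance}: If $J=\lambda I$ with $\lambda>0$, then $p^f_{A,B}(I)\leq e^\delta p^f_{A,B}(J)$.\medskip

\noindent{\bf $\delta$-Translation invariance}: If $J=I+t\one$ with $t\in\R$, then $p^f_{A,B}(I)\leq e^\delta p^f_{A,B}(J)$.\medskip

The exact axioms of \citet{SKM} imply, respectively, that $y_{A,B}(I,h)$ does not depend on the other inventories, that $y_{A,B}(\lambda I,\lambda h)=\lambda y_{A,B}(I,h)$, and that $y_{A,B}(I+t\one,h)=y_{A,B}(I,h)$. They therefore imply ours with $\eps=\delta=0$.

Three further properties appear in some statements. {\bf Symmetry} is invariance of $f$ under permutations of the assets. {\bf Aversion to permanent loss} is convexity of the sets $\{f\geq f(I)\}$. {\bf Sufficient funds} means that no liquidity surface has a limit point on the boundary of the orthant.

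\begin{example}
The Curve rule \citep{Egorov} violates exact independence, but it satisfies our axioms with a finite $\eps$. Its value $D=f(I)$ solves
$$D+a(S-D)=Z,\qquad\text{where } S=\sum_AI_A,\quad Z=\frac{D^{n+1}}{n^n\prod_AI_A},$$
and $a>0$ is a parameter. The rule is scale invariant, and
$$p^f_{A,B}(I)=\frac{I_B}{I_A}\cdot\frac{1+aI_A/Z}{1+aI_B/Z}.$$
The inequality of arithmetic and geometric means gives $Z\geq D(D/S)^n$, which rules out $D>S$. Hence $Z\geq\min(1,a)S$. Given $I_A$ and $I_B$, the second factor stays on one side of $1$, so the rule is $\eps$-independent with $\eps=\log(1+\max(1,a))$.
\end{example}

\subsection{Basic properties of exchange rates}
The next two lemmas hold for every trading function on either domain $\Omega$. The {\bf $AB$-curve} through $I$ is the set of points on the liquidity surface of $I$ that agree with $I$ outside $\{A,B\}$.

\begin{lemma}\label{lem:curve}
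Every $AB$-curve has a parametrization $z(s)$ by $s=z_A-z_B$ on an open interval. The functions $z_A$ and $-z_B$ are strictly increasing and $1$-Lipschitz. At a finite endpoint of the interval, $z(s)$ tends to a boundary point of $\Omega$. Wherever $\theta=z_A'(s)\in[0,1]$ exists, and hence for almost every $s$,
$$p^f_{A,B}(z(s))=\frac{1-\theta}{\theta},\qquad p^f_{B,A}(z(s))=\frac{\theta}{1-\theta},$$
with the convention $1/0=\infty$.
\end{lemma}
\begin{proof}
Between two distinct points of the curve, the coordinates $A$ and $B$ change in strictly opposite directions. So $s$ determines the point, and the monotonicity and Lipschitz claims follow.

Take two points of the curve and a number $s$ between their parameters. The line $z_A-z_B=s$ crosses the rectangle spanned by the two points in a segment. Its lower end is coordinatewise below one of the points, and its upper end is coordinatewise above one of them. The segment therefore meets the curve, so the parameters form an interval. It is open because small swaps exist in both directions. At a finite endpoint $z(s)$ has a limit. If this limit were in $\Omega$ it would lie on the curve, contradicting openness.

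Finally, the swap from $z(s)$ to $z(s+u)$ has $h=z_A(s+u)-z_A(s)$ and $y=u-h$. Letting $u\to0^+$ gives the first formula. Swaps in the other direction give the second.
\end{proof}

The distance can be expressed without derivatives. For $g$ as in~\eqref{eq:g}, put
$$V(I,J)=\sum_{A\in\A}\alpha_A\big(\phi(J_A)-\phi(I_A)\big)^+.$$
In a trade from $I$ to $J$, the rule $g$ values what enters the pool at $V(I,J)$ and what leaves it at $V(J,I)$.

\begin{lemma}\label{lem:trades}
For $g$ as in~\eqref{eq:g} and $0\leq K<\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $d(f,g)\leq K$.
\item[(b)] For all $A\neq B$, on every $AB$-curve of $f$, $p^f_{A,B}\leq e^Kp^g_{A,B}$ at almost every parameter.
\item[(c)] $V(J,I)\leq e^KV(I,J)$ whenever $f(I)=f(J)$.
\end{enumerate}
Moreover, $d(f,g)=0$ if and only if $f$ and $g$ are equivalent.
\end{lemma}
\begin{proof}
Clearly (a) implies (b). Applying (c) to a small swap and to its reversal gives (a).

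Assume (b). By Lemma~\ref{lem:curve}, $(1-\theta)\alpha_B\phi'(z_B)\leq e^K\theta\alpha_A\phi'(z_A)$ almost everywhere on each $AB$-curve. Integration gives (c) when $I$ and $J$ differ in two coordinates. For general $I\neq J$ with $f(I)=f(J)$, choose $A,B$ with $J_A>I_A$ and $J_B<I_B$. Keep the other coordinates of $I$ fixed and move these two along straight segments from $(I_A,J_B)$ through $(J_A,J_B)$ to $(J_A,I_B)$. This path contains a point $I'$ with $f(I')=f(I)$. Since $I'$ is coordinatewise between $I$ and $J$, we have $V(I,J)=V(I,I')+V(I',J)$ and $V(J,I)=V(J,I')+V(I',I)$. Also $I'$ agrees with $J$ in more coordinates than $I$ does, so (c) follows by induction.

Equivalent functions have distance zero. Conversely, (c) with $K=0$ shows that $g$ is constant on each liquidity surface of $f$. Each surface contains a point $t\one$, and $g(t\one)=t$, so $g$ takes different values on different surfaces.
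\end{proof}

\section{Stability for more than two assets}\label{sec:main}
\subsection{Stability under scale invariance}
We begin with the invariance used in decentralized exchanges.

\begin{theorem}\label{thm:scale}
Let $f$ be an $\eps$-independent and $\delta$-scale invariant trading function for $n\geq3$ assets. Then there is a CEMM $g$ with
$$d(f,g)\leq2\eps+\delta.$$
If $f$ is symmetric, there is a CEMM $g$ with equal weights and
$$d(f,g)\leq\frac{n-1}{n-2}\,\eps+\delta.$$
All CEMMs at finite distance from $f$ have the same parameter $\gamma$. Conversely, a trading function within distance $K$ of a CEMM is $2K$-independent and $2K$-scale invariant.
\end{theorem}
\begin{proof}
The last two assertions follow from $p^g_{A,B}(I)=(\alpha_A/\alpha_B)(I_A/I_B)^{\gamma-1}$.

For the bounds, put $x_A=\log I_A$ and $F(x)=f(I)$. Then $p^F_{A,B}(x)=(I_A/I_B)\,p^f_{A,B}(I)$. So the substitution preserves distances, and $F$ is an $\eps$-independent, $\delta$-translation invariant trading function on $\Omega=\R^{\A}$. The six steps below use only these two properties of $F$, and they are valid for $\Omega=\R^{\A}_{++}$ as well.

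Write $L_{AB}=\log p^F_{A,B}$, with values in $[-\infty,\infty]$. We have
\begin{equation}\label{eq:both}
L_{AB}(x)\leq L_{AB}(x')+\eps+\delta\qquad\text{if }x_A-x_B=x'_A-x'_B.
\end{equation}
To see this, translate the point with the smaller $A$-coordinate upward along $\one$ until the $A$-coordinates agree, and then use independence.

For $r\in\R$, call a bounded measurable set $E\subset\R$ an \emph{$r$-set for $(A,B)$} if there is a threshold $T\geq0$ such that
$$L_{AB}(x)\geq r\qquad\text{for all $x\in\Omega$ with $x_A-x_B\in E$ and $x_A>T$}.$$
Let $E^*$ be the set of points at which $E$ has Lebesgue density one. It is bounded and differs from $E$ by a null set. Define
$$m_{AB}(s)=\sup\{r:\ s\in E^*\text{ for some $r$-set $E$ for $(A,B)$}\},$$
with $\sup\emptyset=-\infty$. For each real $r<m_{AB}(s)$ there is then an $r$-set with density one at $s$.

\medskip\noindent\emph{Step 1. On every $AB$-curve, for almost every $s$,}
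\begin{equation}\label{eq:upper}
L_{AB}(z(s))\leq m_{AB}(s)+\eps+\delta.
\end{equation}
\emph{Moreover, $m_{AB}>-\infty$ on a dense subset of $\R$.}

For rational $r$ and $N\in\mathbb{N}$, let $E$ be the set of parameters $s\in(-N,N)$ with $L_{AB}(z(s))\geq r$. It is measurable by Lemma~\ref{lem:curve}, and it is an $(r-\eps-\delta)$-set by~\eqref{eq:both}. Hence $m_{AB}\geq r-\eps-\delta$ almost everywhere on $E$. There are countably many such sets, so~\eqref{eq:upper} follows.

Suppose that $m_{AB}=-\infty$ near some $s$, and take a curve through a point with $x_A-x_B=s$. By~\eqref{eq:upper} and Lemma~\ref{lem:curve}, $\theta=1$ almost everywhere near $s$. Then $z_B$ is constant there, a contradiction.

\medskip\noindent\emph{Step 2. If $r,r'\in\R$ satisfy $r<m_{AB}(s)$ and $r'<m_{BA}(-s)$, then $r+r'\leq0$.}

Let $E$ and $E'$ be corresponding sets. Then $E\cap(-E')$ has density one at $s$. Take an $AB$-curve through a point with $x_A-x_B=s$ whose coordinates exceed both thresholds. Arbitrarily near $s$ there are parameters in $E\cap(-E')$ at which $\theta$ exists. At such a point, $r\leq L_{AB}=-L_{BA}\leq-r'$.

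\medskip\noindent\emph{Step 3. Let $A_1,\dots,A_k$ be distinct, with $k\geq3$, and let $r_i<m_{A_iA_{i+1}}(s_i)$ be real numbers for $1\leq i<k$. Then $m_{A_1A_k}\geq\sum_ir_i-\eps$ on a neighborhood of $\sum_is_i$.}

Choose $r_i$-sets $E_i$ for $(A_i,A_{i+1})$ with $s_i\in E_i^*$ and a common threshold $T$. For all $u$ close to $s_1+s_2$, the sets $E_1^*$ and $u-E_2^*$ each fill more than half of a fixed small interval around $s_1$, so they intersect. Hence $E_1^*+\dots+E_{k-1}^*$ contains a bounded open interval $U$ around $\sum_is_i$. It suffices to show that $U$ is a $(\sum_ir_i-\eps)$-set for $(A_1,A_k)$.

Let $x'\in\Omega$ satisfy $x'_{A_1}-x'_{A_k}\in U$ and $x'_{A_1}>T+\sum_i\sup_{t\in E_i^*}|t|$. Write $x'_{A_1}-x'_{A_k}=\sum_it_i$ with $t_i\in E_i^*$. Change the coordinates $A_2,\dots,A_{k-1}$ of $x'$ to obtain a point $x$ with $x_{A_i}-x_{A_{i+1}}=t_i$ for all $i$. Every $x_{A_i}$ exceeds $T$, so $x\in\Omega$.

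For small $h>0$ set $y_1=h$ and $y_i=y_{A_1,A_i}(x,h)$ for $i\geq2$, the swaps being those of $F$. The points
$$x^i=x+he_{A_1}-y_ie_{A_i},\qquad 1\leq i\leq k,$$
all lie on the liquidity surface of $x=x^1$. Since $x^{i+1}-x^i=y_ie_{A_i}-y_{i+1}e_{A_{i+1}}$, consecutive points are joined by an arc of an $A_iA_{i+1}$-curve. Its parameter interval is
$$S_1=[t_1,\,t_1+y_1+y_2],\qquad S_i=[t_i-y_i,\,t_i+y_{i+1}]\quad(i\geq2).$$
For small $h$ the $A_i$-coordinate exceeds $T$ along this arc. By Lemma~\ref{lem:curve}, $\theta\leq1/(1+e^{r_i})$ almost everywhere on $S_i\cap E_i$. Therefore
$$\frac{y_i}{y_i+y_{i+1}}=\frac1{|S_i|}\int_{S_i}\theta\leq\frac{1}{1+e^{r_i}}+\frac{|S_i\setminus E_i|}{|S_i|}.$$
The intervals $S_i$ contain the density point $t_i$ and shrink to it as $h\to0$, so the last term tends to zero. Thus $\liminf_{h\to0}y_{i+1}/y_i\geq e^{r_i}$. Multiplying over $i$ gives $L_{A_1A_k}(x)\geq\sum_ir_i$. As $x$ and $x'$ agree in the coordinates $A_1$ and $A_k$, independence gives $L_{A_1A_k}(x')\geq\sum_ir_i-\eps$.

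\medskip\noindent\emph{Step 4. Every $m_{AB}$ is finite and locally bounded.}

Fix $s\in\R$ and a third asset $C$. Steps 1 and 3, applied to the chain $A,B,C$, give an open interval $U$ on which $m_{AC}>-\infty$. By Step 1 there is a $t$ with $s-t\in U$ and $m_{CB}(t)>-\infty$. Step 3, applied to $A,C,B$, now shows that $m_{AB}$ is bounded below near $s$. In the same way $m_{BA}$ is bounded below near $-s$. By Step 2, $m_{AB}$ is bounded above near $s$.

We can now restate Step 3: for distinct $A_1,\dots,A_k$ with $k\geq3$ and all real $s_i$,
\begin{equation}\label{eq:chain}
\sum_{i=1}^{k-1}m_{A_iA_{i+1}}(s_i)\leq m_{A_1A_k}\Big(\sum_{i=1}^{k-1}s_i\Big)+\eps.
\end{equation}
The error is a single $\eps$, however long the chain. This is what makes the constants sharp.

\medskip\noindent\emph{Step 5. There is a $\rho\in\R$ such that $m_{AB}(s)-\rho s$ is bounded above for all $A\neq B$.}

For distinct $A,B,C$, inequality~\eqref{eq:chain} gives
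$$m_{AB}(s)-m_{AC}(s)\leq\eps-m_{BC}(0),\qquad m_{BC}(s)-m_{AC}(s)\leq\eps-m_{AB}(0).$$
These hold for all labelings, so changing one index alters $m_{AB}$ by a bounded function. Since $n\geq3$, such changes connect all ordered pairs. Hence all the $m_{AB}$ are within some constant $M$ of one of them, say $m$. By~\eqref{eq:chain}, the locally bounded function $H=m-3M-\eps$ satisfies $H(s)+H(t)\leq H(s+t)$.

Let $t<0<s$, $N\in\mathbb{N}$ and $N'=\lceil Ns/|t|\rceil$. Then
$$NH(s)+N'H(t)\leq H(Ns+N't)\leq\sup_{[t,0]}H<\infty.$$
Dividing by $Ns$ and letting $N\to\infty$ gives $H(s)/s\leq H(t)/t$. So $\rho=\sup_{s>0}H(s)/s$ is finite and $H(s)\leq\rho s$ for all $s\neq0$. Also $H(0)\leq0$, and the claim follows.

\medskip\noindent\emph{Step 6. The constants.}

Put $\sigma_{AB}=\sup_s(m_{AB}(s)-\rho s)\in\R$. Taking suprema in~\eqref{eq:chain} yields
\begin{equation}\label{eq:sigma}
\sum_{i=1}^{k-1}\sigma_{A_iA_{i+1}}\leq\sigma_{A_1A_k}+\eps.
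\end{equation}
Fix an asset $O$, and set $c_O=0$ and $c_A=\sigma_{AO}-\eps$ for $A\neq O$. We claim that
$$\sigma_{AB}\leq c_A-c_B+\eps\qquad\text{for all }A\neq B.$$
If $B=O$, this holds by definition. If $O\notin\{A,B\}$, it is~\eqref{eq:sigma} for the chain $A,B,O$. If $A=O$, it reads $\sigma_{OB}+\sigma_{BO}\leq2\eps$. This follows by taking a third asset $C$ and adding
$$\sigma_{OB}+\sigma_{BC}\leq\sigma_{OC}+\eps\qquad\text{and}\qquad\sigma_{BO}+\sigma_{OC}\leq\sigma_{BC}+\eps.$$
Together with~\eqref{eq:upper}, the claim shows that almost everywhere on every $AB$-curve,
\begin{equation}\label{eq:final}
L_{AB}(x)\leq\rho(x_A-x_B)+c_A-c_B+K,\qquad K=2\eps+\delta.
\end{equation}
If $F$ is symmetric, all $\sigma_{AB}$ equal one number $\sigma$. Then~\eqref{eq:sigma} with $k=n$ gives $\sigma\leq\eps/(n-2)$. In that case~\eqref{eq:final} holds with all $c_A=0$ and $K=\frac{n-1}{n-2}\eps+\delta$.

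Let $G$ be the rule~\eqref{eq:g} with $\phi'(t)=e^{\rho t}$ and $\alpha_A$ proportional to $e^{c_A}$. Inequality~\eqref{eq:final} is condition (b) of Lemma~\ref{lem:trades}, so $d(F,G)\leq K$.

\medskip
In the original coordinates, $G$ is equivalent to the CEMM with $\gamma=\rho$ and the same weights. This completes the proof.
\end{proof}

\begin{remark}
For $\eps=\delta=0$, Lemma~\ref{lem:trades} shows that $f$ is equivalent to a CEMM. This gives Theorem~1 of \citet{SKM} from axioms on marginal swaps of two assets alone. Their statement also covers the boundary of the orthant, to which equivalence extends as follows. Let $f$ and $g$ be continuous on the closed orthant and equivalent in its interior, and let $f(I)>f(J)$. Then $f(I+s\one)>f(J+t\one)$ for some $t>0$ and all small $s>0$. Hence $g(I)\geq g(J+t\one)>g(J)$. The same argument applies with $f$ and $g$ exchanged.
\end{remark}

The approximating rule inherits qualitative properties of $f$, however large the errors are. For $\gamma\neq0$ it also approximates each liquidity surface uniformly.

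\begin{corollary}\label{cor:scale}
Let $g$ be a CEMM with parameter $\gamma$ and $d(f,g)\leq K<\infty$.
\begin{enumerate}
\item If $f$ satisfies aversion to permanent loss, then $\gamma\leq1$.
\item If $f$ satisfies sufficient funds, then $\gamma\leq0$.
\item If $\gamma\neq0$ and $f(I)=f(t\one)$, then $|\log(g(I)/t)|\leq K/|\gamma|$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:curve} in logarithmic coordinates, $I_A/I_B$ takes all positive values along an $AB$-curve. If $\gamma>1$, then $p^f_{A,B}\geq e^{-K}p^g_{A,B}\to\infty$ as this ratio grows. On a convex curve the rate is finite and non-increasing, so part 1 follows.

If $\gamma>0$, Lemma~\ref{lem:trades}(c) gives $\alpha_A(J_A^\gamma-I_A^\gamma)\leq e^K\alpha_BI_B^\gamma$ for $J$ on the $AB$-curve through $I$. So $J_A$ stays bounded as $J_A/J_B\to\infty$, and $J$ tends to a boundary point. This proves part 2.

For part 3, Lemma~\ref{lem:trades}(c) shows that $\sum_A\alpha_A(I_A^\gamma-t^\gamma)^+$ and $\sum_A\alpha_A(t^\gamma-I_A^\gamma)^+$ are within a factor $e^K$ of each other. Adding $\sum_A\alpha_A\min(I_A^\gamma,t^\gamma)$ to both shows the same for $g(I)^\gamma$ and $t^\gamma$.
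\end{proof}

The constant product rule pays $I_Bh/(I_A+h)$ units of $B$ for $h$ units of $A$. Its trader optimality \citep[Theorem~2]{SKM} persists in the following form.

\begin{theorem}\label{thm:product}
Let $f$ be symmetric, sufficiently funded, $\eps$-independent and $\delta$-scale invariant, and put $K=\frac{n-1}{n-2}\eps+\delta$. If $I_A=I_B$, $h>0$ and $f(I+he_A-ye_B)=f(I)$, then
$$y\leq e^K\,\frac{I_Bh}{I_A+h}.$$
\end{theorem}
\begin{proof}
Write $a=I_A=I_B$. By Theorem~\ref{thm:scale}, Corollary~\ref{cor:scale} and Lemma~\ref{lem:trades}(c), there is a $\gamma\leq0$ with
$$\int_{a-y}^a(t/a)^\gamma\,\frac{dt}{t}\leq e^K\int_a^{a+h}(t/a)^\gamma\,\frac{dt}{t}.$$
The factor $(t/a)^\gamma$ is at least one on the left and at most one on the right, so it can be dropped. With $u=h/(a+h)$, this gives $1-y/a\geq(1-u)^{e^K}\geq1-e^Ku$, by Bernoulli's inequality.
\end{proof}

\subsection{Stability under translation invariance}
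For prediction markets the same argument applies without a change of coordinates.

\begin{theorem}\label{thm:translation}
Let $f$ be an $\eps$-independent and $\delta$-translation invariant trading function for $n\geq3$ assets. Then there is an LMSR $g$, possibly with $b=\infty$, such that $d(f,g)\leq2\eps+\delta$. If $f$ is symmetric, there is one with equal weights and $d(f,g)\leq\frac{n-1}{n-2}\eps+\delta$. All LMSRs at finite distance from $f$ have the same parameter $b$. Conversely, a trading function within distance $K$ of an LMSR is $2K$-independent and $2K$-translation invariant.
\end{theorem}
\begin{proof}
Apply Steps 1--6 of the proof of Theorem~\ref{thm:scale} to $F=f$ on $\Omega=\R^{\A}_{++}$. The resulting rule $G$ is the LMSR with $b=-1/\rho$, or $b=\infty$ if $\rho=0$. The last two assertions follow from $p^g_{A,B}(I)=(\alpha_A/\alpha_B)e^{(I_B-I_A)/b}$.
\end{proof}

The case $\eps=\delta=0$ gives Theorem~3 of \citet{SKM}.

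\begin{corollary}
Let $g$ be an LMSR with finite parameter $b$ and $d(f,g)\leq K<\infty$.
\begin{enumerate}
\item If $f$ satisfies aversion to permanent loss, then $b>0$.
\item If $f(t\one)=t$ for all $t>0$, then $|f-g|\leq|b|K$ everywhere.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:curve}, the $AB$-curve through $t\one$ contains all parameters $s\in[0,t)$. If it is convex, comparing its rates at $0$ and $s$ gives $-s/b\leq2K$. Since $t$ is arbitrary, $b>0$. For part 2, repeat the proof of Corollary~\ref{cor:scale}(3) with $t=f(I)$, using $e^{-I_A/b}$ and $e^{-t/b}$ in place of $I_A^\gamma$ and $t^\gamma$.
\end{proof}

In the setting of part 2, the cost of any trade in the num\'eraire differs from its cost under the LMSR by at most $2|b|K$, whatever its size.

\section{Optimality of the constants}\label{sec:sharp}
The extremal market makers weight each asset according to its rank in the inventory.

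\begin{theorem}\label{thm:sharp}
Let $n\geq3$ and $\eps,\delta\geq0$. Over all $\eps$-independent, $\delta$-scale invariant trading functions, the supremum of the distance to the class of CEMMs equals $2\eps+\delta$. Over the symmetric ones it equals $\frac{n-1}{n-2}\eps+\delta$, and this value is attained by a concave trading function. The same holds for $\delta$-translation invariance and the class of LMSRs.
\end{theorem}
\begin{proof}
The upper bounds are Theorems~\ref{thm:scale} and~\ref{thm:translation}. For the lower bounds we construct $\eps$-independent, $\delta$-translation invariant functions $F$ on $\R^{\A}$. Composing $F$ with the coordinatewise logarithm gives an example for scale invariance, and restricting $F$ to the orthant gives one for translation invariance.

Suppose that $L_{AB}=\log p^F_{A,B}$ is bounded, and that it takes a value at least $K$ and a value at most $-K$ at points with positive coordinates. In the coordinates $x$, the logarithmic rate of a benchmark rule is $\rho(x_A-x_B)+c$. Its distance from $F$ is infinite if $\rho\neq0$, and at least $K$ if $\rho=0$. It is therefore enough to produce such values.

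Fix a smooth non-decreasing function $\beta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\psi$ satisfy $\psi'=e^{-\delta\beta}$, so that it is increasing and concave. For assets $P\neq Q$ put
$$\Delta_{PQ}(x)=\log\frac{\psi'(x_P)}{\psi'(x_Q)}=\delta\big(\beta(x_Q)-\beta(x_P)\big).$$
This term depends only on $x_P$ and $x_Q$. It lies in $[0,\delta]$ if $x_P<x_Q$ and in $[-\delta,0]$ otherwise, so translation along $\one$ changes it by at most $\delta$.

Our functions will be smooth on each closed cone of points whose coordinates are ordered in a given way. To compute $L_{PQ}(x)$, rank the assets by increasing $x$. Among equal coordinates put $P$ last and $Q$ first, and break other ties in a fixed way. Small swaps of $P$ for $Q$ stay in the cone of this ranking, so the rate is the ratio of the partial derivatives on that cone.

Finally, fix assets $A,B$ and a point $x^0$ with distinct coordinates, the smallest being $x^0_A=1$ and the largest $x^0_B=2$. Let $\tilde x^0$ be $x^0$ with these two coordinates exchanged.

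\medskip\noindent\emph{The symmetric case.} Let $\kappa=\eps/(n-2)$ and
$$F(x)=\sum_{i=1}^ne^{-i\kappa}\psi(x_{(i)}),$$
where $x_{(1)}\leq\dots\leq x_{(n)}$ are the ordered coordinates. By the rearrangement inequality, $F$ is the minimum of the concave functions obtained by assigning the weights to the assets in all possible ways. So $F$ is concave and increasing, and so is its composition with the logarithm. If $r_P$ denotes the rank of $P$, then
$$L_{PQ}(x)=\kappa(r_Q-r_P)+\Delta_{PQ}(x).$$
Ranks are unchanged by translation, so $F$ is $\delta$-translation invariant. Given $x_P$ and $x_Q$, the sign of $r_Q-r_P$ is fixed and its absolute value lies in $[1,n-1]$. So $F$ is $\eps$-independent. At $x^0$ and $\tilde x^0$ we have $L_{AB}=\pm((n-1)\kappa+\delta)$, as required. This also settles the general case when $\eps=0$.

\medskip\noindent\emph{The general case.} Let $\eps>0$ and let $\xi>0$ be small. Constants in the $O$-notation do not depend on $\xi$ or $x$. For three numbers whose increasing rearrangement is $t_1\leq t_2\leq t_3$, let $W=e^{\eps/2}\psi(t_1)+\psi(t_2)+e^{-\eps/2}\psi(t_3)$. Define
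$$F_0(x)=e^{\eps/2}\psi(\min(x_A,x_B))+e^{-\eps/2}\psi(\max(x_A,x_B))+\xi\sum_{C\neq A,B}W(x_A,x_B,x_C).$$
On each cone, $\partial_PF_0=a_P\psi'(x_P)$ with constants $a_P=\omega_Pe^{\eps u_P}(1+O(\xi))$. Here $\omega_A=\omega_B=1$, $\omega_C=\xi$ for the other assets, and
$$u_P=\begin{cases}
\phantom{-}1/2&\text{for the lower ranked of $A,B$ and all assets below it,}\\
\phantom{-}0&\text{for assets ranked between $A$ and $B$,}\\
-1/2&\text{for the higher ranked of $A,B$ and all assets above it.}
\end{cases}$$

We now modify $F_0$ in a thin tube so as to double $u_A$ and $u_B$ on its axis. Let $q=q(x)$ be the orthogonal projection of $x-x^0$ onto $\one^\perp$. For small $\xi$, the tube $|q|\leq\xi^2$ lies in the interior of the cone of $x^0$. Let $w(x)=(a_P\psi'(x_P))_{P\in\A}$, with the constants of that cone. For $\lambda\in[0,1]$, form $w^\lambda(x)$ by multiplying the $A$-entry by $e^{\lambda\eps/2}$ and the $B$-entry by $e^{-\lambda\eps/2}$, and then rescaling the whole vector to restore the sum of its entries. The smooth function
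$$v(\lambda,x)=w^\lambda(x)-w(x)$$
is orthogonal to $\one$ and vanishes for $\lambda=0$. It is bounded together with its first derivatives, uniformly in $\xi$, because $\psi'$ and $\psi''$ are bounded and $\psi'\geq e^{-\delta}$.

Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\xi^2,\infty)$, and satisfies $|t\chi'(t)|\leq\xi^2$. A sufficiently slowly decreasing function of $\log t$ will do. Put
$$R(x)=v(\chi(|q|),x)\cdot q.$$
Then $R$ is smooth and vanishes outside the tube. Differentiating the factor $q$ gives $v$, since $v\perp\one$. The other terms of the gradient are $O(|q\,\chi'(|q|)|+|q|)$. Hence, in the tube,
$$\nabla(F_0+R)=w^\lambda(x)+O(\xi^2),\qquad\lambda=\chi(|q|).$$
Let $\tilde R$ be $R$ with the coordinates $A$ and $B$ exchanged, and set $F=F_0+R+\tilde R$. The two tubes lie in the interiors of different cones, so they are disjoint.

All entries of $w^\lambda$ are at least a fixed positive multiple of $\xi$. For small $\xi$, the function $F$ is therefore strictly increasing, and everywhere
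$$L_{PQ}(x)=\log(\omega_P/\omega_Q)+\eps(u_P-u_Q)+\Delta_{PQ}(x)+O(\xi),$$
where inside the tubes $u_A$ and $u_B$ are now multiplied by $1+\lambda$. All other $u_C$ are zero there.

The numbers $u_P$ are unchanged by translation. If $x_P<x_Q$, then $u_P-u_Q$ lies in $[1,2]$ when $\{P,Q\}=\{A,B\}$, and in $[0,1]$ for every other pair. If $x_P\geq x_Q$, it lies in $[-2,-1]$ or $[-1,0]$, respectively. Thus $F$ is $(\eps+O(\xi))$-independent and $(\delta+O(\xi))$-translation invariant. If $\delta=0$, then $\psi$ is affine and $v$ does not depend on $x$, so translation invariance is exact. At $x^0$ and $\tilde x^0$ we have $\lambda=1$ and
$$L_{AB}=\pm(2\eps+\delta)+O(\xi).$$
To finish, run the construction with a slightly smaller $\eps$ and, if $\delta>0$, a slightly smaller $\delta$. For small $\xi$ the result satisfies the axioms with the original parameters, and its distance is as close to $2\eps+\delta$ as we wish.
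\end{proof}

\appendix
\section{Logical Independence of Axioms}\label{app}
The invariance axioms cannot be dropped. An LMSR with finite $b$ is independent, but it is not $\delta$-scale invariant for any $\delta$. By the converse in Theorem~\ref{thm:scale}, it is infinitely far from every CEMM. In the same way, the constant product rule is infinitely far from every LMSR.

Independence cannot be dropped either, and it cannot be thinned out as freely as in the exact theory. There, the theorem of \citet{Gorman} on overlapping separable sets makes it enough to impose independence on pairs that form a connected graph on $\A$. This reduction is not stable. For $0<\xi<1$, let
$$F(x)=\sum_{C\neq A}x_C+\xi\arctan(x_A-x_B).$$
This function is strictly increasing and exactly translation invariant. The pair $\{A,B\}$ is exactly independent, and all pairs not containing $A$ satisfy the independence inequality with $\eps=-\log(1-\xi)$, which can be made arbitrarily small. These pairs form a connected graph, and for $n=3$ only one pair is missing. Nevertheless, with $s=x_A-x_B$,
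$$L_{AB}=\log\frac{\xi}{1+s^2-\xi},$$
which is not within a bounded distance of any affine function of $s$. Hence $F$ is infinitely far from every LMSR, and its composition with the logarithm is infinitely far from every CEMM.

Finally, the third asset is needed. For $n=2$ and $\kappa>0$, the function $e^\kappa\min(x_A,x_B)+\max(x_A,x_B)$ is symmetric and concave, and satisfies independence and translation invariance exactly. Its logarithmic exchange rate takes the values $\pm\kappa$. Since $\kappa$ is arbitrary, no bound in terms of $\eps$ and $\delta$ holds for two assets.

\end{document}
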